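\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\qtD}{\mathbf{qtD}}
\newcommand{\qtOb}{\mathbf{qtOb}}
\newcommand{\Pers}{\mathbf{Pers}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lt}{\otimes^{L}_{\bP}}

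\begin{document}

\title[The derived category of q-tame persistence modules]{Decompositions and interleavings in the derived category of q-tame persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that complexes of persistence modules with q-tame cohomology, taken in the derived observable category, decompose uniquely into indecomposables, and that the interleaving distance is a complete extended metric on their isomorphism classes.
The index set may be any continuous poset with a flow, and the coefficient ring any finite product of complete Noetherian local rings.
The case of modules over a field indexed by $\bR^n$ is a theorem of Bauer, Gusel, and Scoccola.
We show that no other commutative Noetherian ring can be allowed.
We also determine the fields over which the multiparameter interleaving distance is always attained: finite fields and $\mathbb{C}$ are among them, while $\mathbb{Q}$ and $\mathbb{R}$ are not.
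\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations and context}

Persistence modules are diagrams of vector spaces indexed by a poset, most often $\bR^n$.
They can be split into direct summands, and they can be compared through the interleaving distance $d_I$ \cite{Les15}.
One would like to work in a category where both operations behave well and agree about which objects are the same.

\subsection*{The q-tame theory over a field}
For $n=1$, Chazal, Crawley-Boevey, and de Silva \cite{CCS16} obtained such a category in two steps.
They keep the \emph{q-tame} modules, whose structure maps between distinct parameters have finite rank, and they pass to the \emph{observable} category, in which features of zero length are discarded.
Bauer, Gusel, and Scoccola recently treated all $n$.
Their main theorem \cite[Theorem~1.1]{BGS26} says that, over a field, observable q-tame modules decompose uniquely, distance zero detects isomorphism, and Cauchy sequences converge.
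This leaves three natural questions.

\subsection*{Complexes}
A filtered space produces a chain complex before it produces a module.
With two or more parameters the complex is not determined by its homology (Example~\ref{ex:nonformal}), so a theorem about modules does not settle the corresponding questions about complexes.
Does the theory survive in the derived category?

\subsection*{Coefficients}
Field coefficients lose information about torsion.
Over a ring there is in general no barcode, even for $n=1$ \cite{LH23,Kea26}.
For which rings do the three properties above still hold?

\subsection*{Optimal interleavings}
The interleaving distance is an infimum.
For finitely presented modules it is a minimum, by Lesnick's closure theorem \cite{Les15}.
Is this so for q-tame modules?

\subsection{Contributions}

We answer all three questions.
Let $\bP$ be a continuous poset with a flow, for example $\bR^n$ with the diagonal translation, and let $R$ be a commutative Noetherian ring.
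We write $\qtOb$ for the observable category of q-tame persistence $R$-modules over $\bP$.
We write $\qtD$ for the category of possibly unbounded complexes with q-tame cohomology, inside the derived category of the observable category.
It is triangulated and contains the Abelian category $\qtOb$ isometrically as its heart.
Definitions are given in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $\bP$ be a continuous poset with a flow, and let $R$ be a finite product of complete Noetherian local rings.
The following hold in $\qtD$, and also in $\qtOb$.
\begin{enumerate}
\item[(P1)] Each object is a direct sum of objects with local endomorphism rings, and this sum is also a product.
Any two decompositions into indecomposables agree up to isomorphism and reindexing, and each isomorphism class occurs finitely often.
\item[(P2)] We have $X\cong Y$ exactly when $d_I(X,Y)=0$.
Moreover, $X$ is a direct summand of $Y$ exactly when the shift morphism $X\to X[2\eps]$ factors through $Y[\eps]$ for every $\eps>0$.
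\item[(P3)] Every Cauchy sequence for $d_I$ converges.
\end{enumerate}
\end{theorem}

Taking $\bP=\bR^n$, a field $R$, and complexes concentrated in degree zero recovers \cite[Theorem~1.1]{BGS26}.
Other admissible rings are $\mathbb{Z}/m$, $\mathbb{Z}_p$, and $\Bbbk[[x_1,\dots,x_d]]$.
The next result shows that the hypothesis on $R$ cannot be weakened.
In particular, (P2) is false over $\mathbb{Z}$.

\begin{theorem}\label{thm:rings}
Let $R$ be a commutative Noetherian ring and let $\bP=\bR^n$ with $n\geq 1$.
The following are equivalent.
\begin{enumerate}
\item The ring $R$ is a finite product of complete local rings.
\item Properties \textup{(P1)--(P3)} hold in $\qtD$.
\item Any two pointwise finitely generated, lower semicontinuous modules at distance zero are isomorphic.
\end{enumerate}
\end{theorem}

By (P2), the infimum defining $d_I$ is attained whenever it is zero.
For positive values the answer depends on the arithmetic of the field.
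Call a field \emph{countably equationally compact} if a countable system of polynomial equations over it is solvable as soon as all of its finite subsystems are.

\begin{theorem}\label{thm:attain}
Let $R=\Bbbk$ be a field and let $\bP=\bR^n$ with $n\geq 2$.
The following are equivalent.
\begin{enumerate}
\item The field $\Bbbk$ is countably equationally compact.
\item Any two objects of $\qtD$ at finite distance $\delta$ are $\delta$-interleaved.
\item Any two pointwise finite-dimensional, lower semicontinuous modules at finite distance $\delta$ are $\delta$-interleaved.
\end{enumerate}
These conditions hold for finite fields and for uncountable algebraically closed fields.
They fail for $\mathbb{R}$ and for every countably infinite field.
\end{theorem}

All the positive results come from one observation: $\Hom(X,Y)$ is naturally the Matlis dual of a torsion module when $Y$ is q-tame.
This makes morphism spaces pseudocompact and composition continuous.
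For (P2), we use compactness only to solve \emph{linear} approximation problems, which yields morphisms $X\rightleftarrows Y$ whose composites are close to the identities.
The structure theory of pseudocompact algebras then supplies an isomorphism.
At positive distance this last step has no analogue, and we show that the quadratic interleaving equations can encode any countable polynomial system.

\subsection{Related work}

The closest work is \cite{BGS26}.
There, decompositions are obtained by reduction to the theorem of Botnan and Crawley-Boevey on pointwise finite-dimensional modules \cite{BC20}.
Complexes with pointwise finite-dimensional cohomology are covered by Krause's theory of endofinite objects \cite{Kra99}, whereas q-tame objects may have infinite-dimensional values.
The comparison of sums and products of q-tame modules goes back to Schmahl \cite{Sch22}.
The observable category is studied in \cite{BP21} for $\bR^n$ and in \cite{HH24} for continuous posets.
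The facts about pseudocompact algebras in Section~\ref{sec:idem} are classical and due to Gabriel \cite[Chapter~IV]{Gab62}.
The rings in Theorem~\ref{thm:rings} are the Noetherian ones that are linearly compact in the discrete topology; compare \cite{Zel53}.

Theorem~\ref{thm:attain} corrects a statement in \cite{BGS26}.
Section~4.3 of that paper, following a strategy from \cite{Sco20}, deduces that distance zero detects isomorphism from the assertion that the distance between q-tame modules is attained over every field.
That assertion is false for $n\geq 2$ and $\Bbbk=\mathbb{Q}$.
The argument uses a theorem of Stone on inverse limits, which needs closed transition maps.
What is verified is that certain linear maps have Zariski closed image, and such a map need not be closed, as the projection of a hyperbola shows.
The main theorem of \cite{BGS26} is nevertheless correct, and our proof does not rely on it.

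In derived settings over a field, distance zero was known to detect isomorphism for sheaves that are constructible up to infinity, by Petit, Schapira, and Waas \cite{PSW21}, and for limits of constructible sheaves, by Guillermou and Viterbo \cite[Proposition~B.8]{GV24}.
Completeness of derived interleaving distances for sheaves is proved in \cite{AI24,GV24}.
Our proof of (P3) is the colimit argument of \cite{BV18,Cru19,BGS26}, with a homotopy colimit as in \cite{AI24}; the new point is that this homotopy colimit is a true colimit in $\qtD$.
Finally, encoding constraints on a matrix and its inverse by interleavings is an idea of Bjerkevik, Botnan, and Kerber \cite{BBK20}, who used it to prove NP-hardness.

\section{Preliminaries}\label{sec:prelim}

\subsection{Continuous Posets and Flows}

In a poset $\bP$, one writes $r\ll s$ if every directed set having a supremum $\geq s$ contains an element $\geq r$.
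The poset is \emph{continuous} if $\{r:r\ll s\}$ is directed with supremum $s$, for every $s$.
The relation $r\ll s$ implies $r\leq s$, and it is preserved when $r$ decreases or $s$ increases.
In a continuous poset it \emph{interpolates}: if $r\ll s$, then $r\ll u\ll s$ for some $u$ \cite{GHK03}.

\begin{definition}
A \emph{flow} on a continuous poset $\bP$ is an action $(s,\eps)\mapsto s+\eps$ of the additive group $\mathbb{R}$ by order automorphisms such that $s=\sup_{\eps>0}(s-\eps)$ for all $s$.
\end{definition}

Interpolation gives
\begin{equation}\label{eq:flow}
r\ll s\quad\Longrightarrow\quad r\ll s-\eps\ \text{ for all small }\eps>0 .
\end{equation}
On $\bR^n$, the relation $\ll$ is strict inequality in every coordinate, and we always use the flow that adds $\eps$ to every coordinate.
Any continuous poset carries the trivial flow, so the flow is no restriction in (P1).

\subsection{The Derived Observable Category}

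Let $\Pers$ be the category of functors $V$ from $\bP$ to $R$-modules, with structure maps $V_{s,t}$.
Let $\mathsf{P}_s$ be the projective module that equals $R$ on the upset of $s$ and zero elsewhere.
We call $V$ \emph{ephemeral} if $V_{s,t}=0$ whenever $s\ll t$, and \emph{q-tame} if $\im V_{s,t}$ is finitely generated whenever $s\ll t$.

The \emph{lower envelope} $\overline V_s=\colim_{r\ll s}V_r$ is an exact functor of $V$ that vanishes precisely on the ephemeral modules.
There is a natural map $\xi\colon\overline V\to V$, whose kernel and cokernel are ephemeral, and $V$ is \emph{lower semicontinuous} if $\xi$ is invertible.
The \emph{observable category} is the Serre quotient of $\Pers$ by the ephemeral modules.
It is equivalent to the category of lower semicontinuous modules \cite{HH24}, and we identify the two.

The inclusion of lower semicontinuous modules into $\Pers$ is exact and fully faithful, and the lower envelope is an exact right adjoint.
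The adjunction therefore passes to unbounded derived categories.
It identifies the derived category of the observable category with the full subcategory $\D\subseteq D(\Pers)$ of complexes with lower semicontinuous cohomology.

\begin{definition}
The category $\qtD\subseteq\D$ is the full subcategory of complexes all of whose cohomology modules are q-tame.
The category $\qtOb\subseteq\qtD$ consists of those with cohomology in degree zero only.
\end{definition}

\begin{lemma}\label{lem:serre}
The q-tame modules form a Serre subcategory of $\Pers$.
Hence $\qtOb$ is Abelian and $\qtD$ is triangulated.
Idempotents split in both.
\end{lemma}

\begin{proof}
Submodules and quotients are clear, as $R$ is Noetherian.
Let $V'\subseteq V$ be such that $V'$ and $V''=V/V'$ are q-tame.
Given $s\ll t$, choose $s\ll u\ll t$ and put $N=\im V_{s,u}$.
Then $N/(N\cap V'_u)\cong\im V''_{s,u}$ is finitely generated, and $V_{u,t}$ sends $N\cap V'_u$ into the finitely generated module $\im V'_{u,t}$.
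So $\im V_{s,t}=V_{u,t}(N)$ is finitely generated.
Idempotents split in $D(\Pers)$ because it has countable direct sums \cite{BN93}, and our conditions pass to summands.
\end{proof}

We write $\Sigma$ for suspension, and define $X[\eps]_s=X_{s+\eps}$.
For $\eps\geq0$, the structure maps give a natural morphism $\eta_\eps\colon X\to X[\eps]$.
An \emph{$\eps$-interleaving} is a pair of morphisms $f\colon X\to Y[\eps]$ and $g\colon Y\to X[\eps]$ in $\D$ with $gf=\eta_{2\eps}$ and $fg=\eta_{2\eps}$.
Here and below we omit shifts of morphisms from the notation.
An $\eps$-interleaving yields an $\eps'$-interleaving for all $\eps'\geq\eps$, and $d_I(X,Y)$ is the infimum of the $\eps$ for which one exists.

The homotopy colimit of a sequence $X_1\to X_2\to\cdots$ in $\D$ is the cone of the usual endomorphism of $\bigoplus X_m$ \cite{BN93}.
It lies in $\D$, and every compatible family of morphisms out of the $X_m$ extends to it.
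A homological functor that preserves direct sums sends it to the colimit.

\begin{lemma}\label{lem:basic}
Let $X\in\D$.
\begin{enumerate}
\item If $N\in D(\Pers)$ has ephemeral cohomology, then $\Hom(X,N)=0$.
\item The shift morphisms induce an isomorphism $\hocolim_m X[-1/m]\cong X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\colon X\to N$, we have $f\xi=\xi\overline f$.
Since $\overline N$ is acyclic and $\xi\colon\overline X\to X$ is invertible, $f=0$.
For (2), let $V=H^jX$.
By \eqref{eq:flow},
\[\colim_m V_{s-1/m}=\colim_m\colim_{r\ll s-1/m}V_r=\colim_{r\ll s}V_r=V_s.\qedhere\]
\end{proof}

\begin{example}\label{ex:nonformal}
Over $\bR^2$, let $U_a=\hocolim_m\mathsf{P}_{a+1/m}$ be the indicator module of $\{s:a\ll s\}$.
Let $X$ be the complex $U_{(1,0)}\oplus U_{(0,1)}\to U_{(0,0)}$ in degrees $-1$ and $0$, given by the inclusions.
Then $H^{-1}X\cong U_{(1,1)}$.
For each of the three indices $a$ occurring in $X$, the module $U_{(1,1)}$ vanishes at all points $a+1/m$.
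So there are no nonzero morphisms from $U_a$, or from $X$, to any suspension of $U_{(1,1)}$.
Thus $X$ is not the sum of its suspended cohomology modules.
By (P2) it is at positive distance from that sum.
\end{example}

\subsection{Matlis Duality}

If $R$ is a finite product of rings, then $\qtD$ splits as a product and interleavings are taken factor by factor.
It is thus enough to prove Theorem~\ref{thm:main} for one factor.
\emph{From here until the end of Section~\ref{sec:zero}, the ring $R$ is complete and local, with maximal ideal $\fm$.}

Let $E$ be the injective hull of $R/\fm$ and put $M^*=\Hom_R(M,E)$.
A module is \emph{torsion} if each of its elements is killed by a power of $\fm$, that is, if it is the union of its submodules of finite length.
We use the following standard facts \cite[Section~3.2]{BH93}.
The functor $(-)^*$ is exact and faithful, and the evaluation map $M\to M^{**}$ is injective.
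If $M$ is finitely generated, then evaluation is bijective and $M^*$ is torsion.
On modules of finite length $(-)^*$ is a length-preserving duality, and on $R/\fm$-vector spaces it is the linear dual.

For a torsion module $K$, we have $K^*=\lim_F F^*$, where $F\subseteq K$ ranges over the submodules of finite length.
We give $K^*$ the limit topology, with each $F^*$ discrete.
It is complete and Hausdorff, its open submodules are the annihilators $F^\perp$, and $K^*/F^\perp=F^*$.
Duals of linear maps are continuous.

\section{Algebraic Constructions: Pseudocompactness and Decomposition}

This section proves (P1).
We first topologize the morphism spaces of $\qtD$, then show that composition is continuous, and finally read off decompositions from the endomorphism algebras.

\subsection{Morphism Spaces as Duals}

Applying $(-)^*$ pointwise exchanges complexes over $\bP$ and complexes over $\bP^{\mathrm{op}}$.
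Let $\otimes_\bP$ be the tensor product of functors over $R$, so that $Z\otimes_\bP\mathsf{P}_s=Z_s$.
The tensor--Hom adjunction, applied to a semifree resolution of $X$, gives a natural isomorphism
\begin{equation}\label{eq:adj}
\Hom_{D(\Pers)}(X,Z^*)\cong H^0(Z\Lt X)^*
\end{equation}
for complexes $X$ over $\bP$ and $Z$ over $\bP^{\mathrm{op}}$.

\begin{lemma}\label{lem:tensor}
Suppose that $H^jZ_t\to H^jZ_s$ is zero for all $j$ and all $s\ll t$.
Then $Z\Lt X$ is acyclic for every $X\in\D$.
\end{lemma}

\begin{proof}
The complex $Z^*$ has ephemeral cohomology.
Apply \eqref{eq:adj} and Lemma~\ref{lem:basic}(1) to all suspensions of $X$, and use that $(-)^*$ is faithful.
\end{proof}

\begin{proposition}\label{prop:predual}
For $X\in\D$ and $Y\in\qtD$, the module $K(X,Y)=H^0(Y^*\Lt X)$ is torsion, and there is an isomorphism
\[\Hom(X,Y)\cong K(X,Y)^*\]
that is natural in both $X$ and $Y$.
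\end{proposition}

\begin{proof}
Let $V=H^jY$, let $s\ll t$, and put $N=\im V_{s,t}$, a finitely generated module.
The map $V_s^{**}\to V_t^{**}$ factors through $N^{**}=N$, so its image lies in $V_t$.
Hence $V^{**}/V$ is ephemeral, and the cone of the evaluation $Y\to Y^{**}$ has ephemeral cohomology.
Lemma~\ref{lem:basic}(1) and \eqref{eq:adj} now give
\[\Hom(X,Y)\cong\Hom(X,Y^{**})\cong K(X,Y)^*.\]

The map $V_t^*\to V_s^*$ factors through the torsion module $N^*$.
So for $a\in\fm$, the localization $Z=Y^*\otimes_RR[a^{-1}]$ satisfies the hypothesis of Lemma~\ref{lem:tensor}.
This gives $K(X,Y)\otimes_RR[a^{-1}]=0$.
Since $\fm$ is finitely generated, $K(X,Y)$ is torsion.
\end{proof}

From now on $\Hom(X,Y)$ carries the topology of $K(X,Y)^*$.
Reindexing along the flow identifies $K(X[\eps],Y[\eps])$ with $K(X,Y)$, so shifting morphisms is a homeomorphism.

\begin{corollary}\label{cor:colim}
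Let $Y\in\qtD$.
\begin{enumerate}
\item For every sequence $X_1\to X_2\to\cdots$ in $\D$, we have $\Hom(\hocolim X_m,Y)=\lim\Hom(X_m,Y)$.
\item For every $X\in\D$, we have $K(X,Y)=\colim_{\eps\downarrow0}K(X,Y[\eps])$, along the maps induced by $\eta$.
\end{enumerate}
\end{corollary}

\begin{proof}
The functor $K(-,Y)$ is homological and preserves direct sums, so it sends homotopy colimits to colimits.
Dualizing gives (1).
Lemma~\ref{lem:basic}(2) and the identification $K(X[-\eps],Y)=K(X,Y[\eps])$ give (2).
\end{proof}

\subsection{Continuity of Composition}

By naturality, composition is continuous in each variable separately.
The next lemma upgrades this to a uniform statement.

\begin{lemma}\label{lem:bilinear}
Let $K_1,K_2$ be torsion modules.
Let $\varphi\colon K_1^*\to K_2$ and $\psi\colon K_2^*\to K_1$ be linear maps, both killed by $\fm^r$, such that $b(\varphi a)=a(\psi b)$ for all $a\in K_1^*$ and $b\in K_2^*$.
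Then $I=\im\psi$ and $J=\im\varphi$ have finite length.
\end{lemma}

\begin{proof}
The identity shows that $\ker\varphi=I^\perp$, so $\varphi$ induces an isomorphism $I^*\cong J$.
Through it, any $\theta\in I^{**}$ becomes an element of $J^*$, which extends to some $b\in K_2^*$.
Then $\theta(a|_I)=b(\varphi a)=a(\psi b)$ for all $a$, so $\theta$ is evaluation at $\psi b\in I$.
Thus $I\to I^{**}$ is bijective.

Since evaluation maps are injective, the snake lemma shows that this property passes to submodules.
The socle of $I$ is therefore a vector space equal to its double dual, and has finite dimension $d$.
Being torsion, $I$ is an essential extension of its socle and embeds in $E^d$.
Being killed by $\fm^r$, it embeds in $((R/\fm^r)^*)^d$, which has finite length.
Finally, $J\cong I^*$.
\end{proof}

\begin{proposition}\label{prop:cont}
Let $X,Y,Z\in\qtD$ and let $U\subseteq\Hom(X,Z)$ be an open submodule.
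There are open submodules $U_1\subseteq\Hom(X,Y)$ and $U_2\subseteq\Hom(Y,Z)$ such that $gf\in U$ whenever $f\in U_1$ or $g\in U_2$.
\end{proposition}

\begin{proof}
Taking finite intersections, we may assume that $U$ is the annihilator of one element $c\in K(X,Z)$.
Put $\varphi(f)=K(f,Z)c\in K(Y,Z)$ and $\psi(g)=K(X,g)c\in K(X,Y)$.
Naturality gives
\[\langle gf,c\rangle=\langle g,\varphi(f)\rangle=\langle f,\psi(g)\rangle .\]
A power of $\fm$ kills $c$, hence also $\varphi$ and $\psi$.
By Lemma~\ref{lem:bilinear} we can take $U_1=(\im\psi)^\perp$ and $U_2=(\im\varphi)^\perp$.
\end{proof}

\subsection{Idempotents}\label{sec:idem}

Fix $X\in\qtD$ and let $A=\End(X)$.
Applying Proposition~\ref{prop:cont} twice, we find for each open submodule $U$ an open submodule $U'$ with $AU'A\subseteq U$.
So the open two-sided ideals $I$ form a basis at zero, and $A=\lim A/I$ is a limit of $R$-algebras of finite length.
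In other words, $A$ is \emph{pseudocompact}.
We include short proofs of the two classical facts we need about such algebras.

Let $\fM$ range over the open maximal two-sided ideals.
Each $A/\fM$ is simple Artinian.
For an idempotent $e\in A$, let $\rho_\fM(e)$ be its \emph{rank} in $A/\fM$, that is, the length of the left ideal it generates there.
An element lying in every $\fM$ is nilpotent in every $A/I$.
Consequently, an idempotent all of whose ranks vanish is zero.
Also, an element of $eAe$ that is congruent to $e$ modulo every $\fM$ is a unit of $eAe$, by the geometric series.

\begin{lemma}\label{lem:compare}
The map $A\to\prod_\fM A/\fM$ is surjective.
Let $e,e'\in A$ be idempotents.
If $\rho_\fM(e)\leq\rho_\fM(e')$ for all $\fM$, then $\im e$ is a direct summand of $\im e'$.
All ranks agree if and only if $\im e\cong\im e'$.
\end{lemma}

\begin{proof}
Write $\fM=F_\fM^\perp$.
By the Chinese remainder theorem, $A$ surjects onto every finite product of the $A/\fM=F_\fM^*$.
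So the sum of the $F_\fM$ in $K(X,X)$ is direct, and dualizing its inclusion proves the first claim.

Suppose that the inequalities hold.
In each $A/\fM$ there are elements $x=e'xe$ and $y=eye'$ with $yx=e$, and we can also arrange $xy=e'$ if the ranks agree.
Lift them simultaneously to $x\in e'Ae$ and $y\in eAe'$.
Then $yx$ is a unit of $eAe$, so $x\colon\im e\to\im e'$ is a split monomorphism.
If all ranks agree, then $xy$ is a unit of $e'Ae'$ as well, and $x$ is an isomorphism.
Conversely, an isomorphism gives $e=yx$ and $e'=xy$ in $A$, which forces equal ranks.
\end{proof}

\begin{lemma}\label{lem:primitive}
There are pairwise orthogonal primitive idempotents $e_i\in A$ with $\sum_ie_i=1$.
For every primitive idempotent $e$, the ring $eAe$ is local.
\end{lemma}

\begin{proof}
An orthogonal family of idempotents has only finitely many nonzero members in each $A/I$.
It is therefore summable, and its sum is idempotent.

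Let $e\neq0$ be idempotent, and choose an open ideal $I$ with $e\notin I$.
Order idempotents by $e'\leq e$ if $e'=ee'e$.
A chain of idempotents below $e$ and outside $I$ has finite image in every $A/I'$.
Directed downwards, it thus converges to a lower bound outside $I$.
Zorn's lemma gives a minimal idempotent below $e$ and outside $I$, and minimality makes it primitive.
It follows that a maximal orthogonal family of primitive idempotents sums to $1$.

Now let $e$ be primitive and $a\in eAe$.
By Fitting's lemma, each $e(A/I)e$ contains a unique idempotent $u$ commuting with $a$ such that $au$ is a unit of $u(A/I)u$ and $a(e-u)$ is nilpotent.
By uniqueness these define an idempotent of $eAe$, which must be $e$ or $0$.
In the first case $a$ is a unit, and in the second $e-a$ is.
\end{proof}

\subsection{Existence and Uniqueness of Decompositions}

\begin{proposition}\label{prop:P1}
Property \textup{(P1)} holds in $\qtD$.
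\end{proposition}

\begin{proof}
Take $(e_i)$ as in Lemma~\ref{lem:primitive}.
Let $X_i=\im e_i$, with inclusion $\iota_i$ and projection $\pi_i$.
Then $\End(X_i)=e_iAe_i$ is local.

For $Y\in\qtD$, consider the restriction map $\Hom(X,Y)\to\prod_i\Hom(X_i,Y)$.
It is injective, because $f=\sum_ife_i$ by continuity.
Given morphisms $f_i\colon X_i\to Y$, Proposition~\ref{prop:cont} shows that each open submodule contains all but finitely many of the morphisms $f_i\pi_i=(f_i\pi_i)e_i$.
So $\sum_if_i\pi_i$ converges, and it restricts to the $f_i$.
Thus $X$ is the coproduct of the $X_i$ in $\qtD$.
The symmetric argument shows that it is their product.

Let $S=\bigoplus_iX_i$ be the direct sum in $\D$.
The projections $\pi_i$ show that the canonical map $S\to X$ is injective on cohomology.
Hence $S\in\qtD$, so $S$ is also a coproduct of the $X_i$ in $\qtD$, and $S\to X$ is an isomorphism.

For uniqueness, consider any decomposition of $X$ into indecomposables.
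Its projections are orthogonal primitive idempotents.
Their sum is the identity on each summand, and hence equals $1$.
If $e$ is one of them, then the local ring $eAe$ surjects onto $\prod_\fM e(A/\fM)e$, so this product has no nontrivial idempotents.
Therefore $e$ has rank one at a single ideal $\fM(e)$ and rank zero at all others.
By Lemma~\ref{lem:compare}, the ideal $\fM(e)$ and the isomorphism class of $\im e$ determine each other.
The number of projections with $\fM(e)=\fM$ is $\rho_\fM(1)$, which is finite and independent of the decomposition.
\end{proof}

\section{Metric Constructions}

We now prove (P3) and (P2), which completes Theorem~\ref{thm:main}.
We then turn to Theorems~\ref{thm:rings} and~\ref{thm:attain}.

\subsection{Limits of Cauchy Sequences}

\begin{proposition}\label{prop:P3}
Every Cauchy sequence in $\qtD$ converges.
A Cauchy sequence in $\qtOb$ has a limit in $\qtOb$.
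\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that there are $\eps_k$-interleavings $f_k\colon X_k\to X_{k+1}[\eps_k]$ and $g_k\colon X_{k+1}\to X_k[\eps_k]$ with $\sum\eps_k<\infty$.
Put $\delta_k=\sum_{m\geq k}\eps_m$ and $Y_k=X_k[-\delta_k]$.
The $f_k$ give a sequence $Y_1\to Y_2\to\cdots$.
Let $Y\in\D$ be its homotopy colimit, with canonical maps $i_k\colon Y_k\to Y$.

For $m\geq k$, define
\[v_{k,m}=g_k\cdots g_{m-1}\eta_{2\delta_m}\colon Y_m\to X_k[\delta_k]=Y_k[2\delta_k].\]
The interleaving identities give
\[v_{k,k}=\eta_{2\delta_k},\qquad v_{k,m+1}f_m=v_{k,m},\qquad f_{m-1}\cdots f_k\,v_{k,m}=\eta_{2\delta_k}.\]
By the second identity, there is $v_k\colon Y\to Y_k[2\delta_k]$ with $v_ki_m=v_{k,m}$ for all $m\geq k$.
The other two then give
\begin{equation}\label{eq:cauchy}
v_ki_k=\eta_{2\delta_k},\qquad (i_kv_k)\,i_m=\eta_{2\delta_k}\,i_m\quad\text{for all }m\geq k.
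\end{equation}

Since $H^jY=\colim H^jY_m$, the morphisms $i_kv_k$ and $\eta_{2\delta_k}$ agree on cohomology.
Given $s\ll t$, use \eqref{eq:flow} to choose $k$ with $s+2\delta_k\ll t$.
Then $H^jY_s\to H^jY_t$ factors through $(H^jY_k)_{s+2\delta_k}\to(H^jY_k)_t$, and so has finitely generated image.
Thus $Y\in\qtD$.

We may now apply Corollary~\ref{cor:colim}(1) with target $Y[2\delta_k]$, and \eqref{eq:cauchy} yields $i_kv_k=\eta_{2\delta_k}$ in $\D$.
So $X_k$ and $Y$ are $\delta_k$-interleaved, and $\delta_k\to0$.
If all $X_k$ have cohomology in degree zero only, then so does $Y$.
\end{proof}

\subsection{Approximate Interleavings and Distance Zero}\label{sec:zero}

The following lemma turns an exact solution of the interleaving equations at a slightly larger parameter into an approximate solution at the desired one.

\begin{lemma}\label{lem:approx}
Let $X,Y\in\qtD$ and $\delta\geq0$.
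Let $U\subseteq\Hom(X,X[2\delta])$ and $U'\subseteq\Hom(Y,Y[2\delta])$ be open submodules.
Then there is $\eps>\delta$ with the following property.
For all $f'\colon X\to Y[\eps]$ and $g'\colon Y\to X[\eps]$, there are $f\colon X\to Y[\delta]$ and $g\colon Y\to X[\delta]$ such that
\[g'f'=\eta_{2\eps}\ \Longrightarrow\ gf-\eta_{2\delta}\in U,\qquad\qquad f'g'=\eta_{2\eps}\ \Longrightarrow\ fg-\eta_{2\delta}\in U'.\]
\end{lemma}

\begin{proof}
For any two objects of $\qtD$, write $H_\alpha(X,Y)=\Hom(X,Y[\alpha])$.
Composition with $\eta$ gives maps $H_\alpha\to H_\beta$ for $\alpha\leq\beta$.
They are dual to the maps $K_\beta\to K_\alpha$ between the modules $K_\alpha=K(X,Y[\alpha])$, and $K_\alpha=\colim_{\beta\downarrow\alpha}K_\beta$ by Corollary~\ref{cor:colim}(2).
We draw two conclusions, each valid for all $\beta>\alpha$ close enough to $\alpha$.
\begin{enumerate}
\item[(a)] A given open submodule $F^\perp\subseteq H_\alpha$ is the preimage of an open submodule of $H_\beta$.
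Indeed, $F$ is the image of a submodule of $K_\beta$ of finite length.
\item[(b)] Given $\gamma>\alpha$ and an open submodule $F^\perp\subseteq H_\gamma$, the modules $H_\beta$ and $H_\alpha$ have the same image in $H_\gamma/F^\perp=F^*$.
Indeed, the image of $H_\beta$ is the annihilator of $\ker(F\to K_\beta)$.
As $\beta\downarrow\alpha$, these kernels increase to $\ker(F\to K_\alpha)$, and they stabilize because $F$ has finite length.
\end{enumerate}

By (a), choose $\gamma>\delta$ and open submodules $U_\gamma\subseteq H_{2\gamma}(X,X)$ and $U'_\gamma\subseteq H_{2\gamma}(Y,Y)$ with preimages $U$ and $U'$.
By Proposition~\ref{prop:cont}, choose open submodules $N_1\subseteq H_\gamma(X,Y)$ and $N_2\subseteq H_\gamma(Y,X)$ such that the two composites of a pair of morphisms, taken modulo $U_\gamma$ and $U'_\gamma$, depend only on the classes of the pair modulo $N_1$ and $N_2$.
By (b), there is $\eps\in(\delta,\gamma)$ such that, for all $f'$ and $g'$, we can find $f$ and $g$ with
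\[\eta_{\gamma-\delta}f\equiv\eta_{\gamma-\eps}f'\pmod{N_1},\qquad\eta_{\gamma-\delta}g\equiv\eta_{\gamma-\eps}g'\pmod{N_2}.\]
If $g'f'=\eta_{2\eps}$, then $\eta_{2\gamma-2\delta}\,gf\equiv\eta_{2\gamma-2\eps}\,g'f'=\eta_{2\gamma}$ modulo $U_\gamma$.
This says that $gf-\eta_{2\delta}\in U$.
The other implication is symmetric.
\end{proof}

\begin{proposition}\label{prop:P2}
Property \textup{(P2)} holds in $\qtD$.
\end{proposition}

\begin{proof}
Suppose that $\eta_{2\eps}\colon X\to X[2\eps]$ factors through $Y[\eps]$ for every $\eps>0$.
Let $A=\End(X\oplus Y)$, and let $e,e'\in A$ be the projections onto $X$ and $Y$.
For an open maximal ideal $\fM$ of $A$, the submodule $U=\fM\cap eAe$ is open in $\End(X)$.
Lemma~\ref{lem:approx} with $\delta=0$ gives $f\colon X\to Y$ and $g\colon Y\to X$ with $gf-1\in U$.
Thus $e\equiv ge'f$ modulo $\fM$, and so $\rho_\fM(e)\leq\rho_\fM(e')$.
As $\fM$ was arbitrary, Lemma~\ref{lem:compare} shows that $X$ is a direct summand of $Y$.

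If $d_I(X,Y)=0$, the same argument applies in both directions.
All ranks of $e$ and $e'$ then agree, and $X\cong Y$ by Lemma~\ref{lem:compare}.
Both converse implications are immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\qtD$, combine Propositions~\ref{prop:P1}, \ref{prop:P2}, and~\ref{prop:P3}.
The statements for $\qtOb$ follow, since it is a full subcategory closed under shifts, summands, and the limits of Proposition~\ref{prop:P3}.
\end{proof}

\subsection{Necessity of Complete Coefficients}

In this subsection $R$ is an arbitrary commutative Noetherian ring.

\begin{lemma}\label{lem:ring}
Suppose that $R$ is not a finite product of complete local rings.
Then there are ideals $I_1\supseteq I_2\supseteq\cdots$ such that $R\to\lim R/I_m$ is not surjective.
\end{lemma}

\begin{proof}
If $R$ has distinct maximal ideals $\fm_1,\fm_2,\dots$, take $I_m=\fm_1\cdots\fm_m$.
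The limit is an infinite product of fields.
It is not Noetherian, so it is not a quotient of $R$.
Otherwise $R$ is semilocal, and we let $I_m$ be the $m$-th power of its Jacobson radical.
The limit is then a finite product of complete local rings, and $R$ injects into it by Krull's intersection theorem.
By hypothesis this injection is not surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
Theorem~\ref{thm:main} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear.
Suppose that (1) fails.
By Lemma~\ref{lem:ring}, there are $a_m\in R$ with $a_{m+1}\equiv a_m$ modulo $I_m$, such that no $a\in R$ satisfies $a\equiv a_m$ modulo $I_m$ for all $m$.
The submodules $L_m=\{(x,y)\in R^2:y-a_mx\in I_m\}$ decrease with $m$.
Define a one-parameter module by
\[V_t=\begin{cases}0&t\leq0,\\ L_m&\frac1{m+1}<t\leq\frac1m,\\ R^2&1<t\leq2,\\ R&t>2,\end{cases}\]
with structure maps given by the inclusions and the projection $(x,y)\mapsto x$.
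Define $W$ in the same way, using $R\oplus I_m$ in place of $L_m$.
Both modules are pointwise finitely generated and lower semicontinuous.

The shear $(x,y)\mapsto(x,y+a_mx)$ maps $R\oplus I_j$ onto $L_j$ for all $j\leq m$, and it commutes with the projection.
So it defines an isomorphism $\theta$ from $W$ to $V$ over the range $t>\frac1{m+1}$.
For $t>0$, the maps $\theta\,W_{t,t+1/m}$ and $\theta^{-1}V_{t,t+1/m}$ are therefore defined.
Extended by zero to $t\leq0$, they form a $\frac1m$-interleaving.
Hence $d_I(V,W)=0$.

Suppose that $\varphi\colon W\to V$ is an isomorphism, and write $\varphi_2(1,0)=(u,y)$.
The map $\varphi_3$ is multiplication by $u$, so $u$ is a unit.
Since $(1,0)$ lies in every $R\oplus I_m$, the vector $(u,y)$ lies in every $L_m$.
Then $a=y/u$ is congruent to $a_m$ modulo $I_m$ for all $m$, a contradiction.
So (3) fails for $n=1$.
For general $n$, precompose $V$ and $W$ with the first coordinate $\bR^n\to\bR$.
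The interleavings pull back, and an isomorphism would restrict to one along the diagonal.
\end{proof}

\subsection{Attainment of the Interleaving Distance}

In this subsection $R=\Bbbk$ is a field and $\bP=\bR^n$.
We first show that the interleaving equations form a countable polynomial system.

\begin{lemma}\label{lem:countable}
For $X,Y\in\qtD$, the vector space $K(X,Y)$ has at most countable dimension.
\end{lemma}

\begin{proof}
Let $Z_s=\colim_{\eps\downarrow0}(Y_{s+\eps})^*$.
This is the lower envelope of $Y^*$ over $(\bR^n)^{\mathrm{op}}$, so the cone of $Z\to Y^*$ satisfies the hypothesis of Lemma~\ref{lem:tensor}.
Hence $K(X,Y)=H^0(Z\Lt X)$.
Each $H^jZ_s$ and each $H^jX_s$ is a sequential colimit along maps of finite rank, and so has countable dimension.

It follows that the restriction of $X$ to the countable poset $\mathbf{Q}^n$ has a semifree resolution with countably many generators: in each of countably many stages, only countably many cohomology classes have to be created or killed.
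Left Kan extension to $\bR^n$ is given by $M\mapsto(\colim_{q\leq s}M_q)_s$.
It is exact, because these index sets are directed.
It preserves the modules $\mathsf{P}_q$, and it recovers a lower semicontinuous module from its restriction.
So $X$ is quasi-isomorphic to the union of a sequence of subcomplexes, starting at zero, whose successive quotients are countable sums of objects $\Sigma^j\mathsf{P}_q$.
Since $Z\otimes_\bP\mathsf{P}_q=Z_q$, the cohomology of $Z\Lt X$ has countable dimension.
\end{proof}

\begin{proposition}\label{prop:attain}
Let $\Bbbk$ be countably equationally compact.
If $X,Y\in\qtD$ and $d_I(X,Y)=\delta<\infty$, then $X$ and $Y$ are $\delta$-interleaved.
\end{proposition}

\begin{proof}
Choose bases of $K(X,Y[\delta])$ and $K(Y,X[\delta])$.
A pair of morphisms $f\colon X\to Y[\delta]$ and $g\colon Y\to X[\delta]$ amounts to an arbitrary choice of scalars, one for each basis vector.
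The pair is an interleaving if and only if
\[\langle gf-\eta_{2\delta},c\rangle=0\quad\text{and}\quad\langle fg-\eta_{2\delta},c'\rangle=0\]
for all $c$ and $c'$ in fixed bases of $K(X,X[2\delta])$ and $K(Y,Y[2\delta])$.
By Proposition~\ref{prop:cont}, each of these conditions is a quadratic equation in finitely many of the scalars.
By Lemma~\ref{lem:countable}, the system is countable.
Since $\eps$-interleavings exist for all $\eps>\delta$, Lemma~\ref{lem:approx} solves every finite subsystem.
So the whole system has a solution.
\end{proof}

For the converse we proceed in two steps.
We translate a polynomial system into linear conditions on an automorphism and its inverse, and we then impose these conditions through interleavings.

\begin{lemma}\label{lem:encode}
Suppose that $\Bbbk$ is not countably equationally compact.
Then there are a vector space $B$, a decomposition of $B$ into countably many finite-dimensional blocks, and data $(F_i,v_i,\lambda_i,\sigma_i)_{i\geq1}$ with the following properties.
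\begin{enumerate}
\item Each $F_i$ is a finite sum of blocks, and each block occurs as some $F_i$.
Moreover, $v_i\in F_i$, $\lambda_i\in F_i^*$, and $\sigma_i\in\{1,-1\}$.
\item Any finitely many of the conditions $\lambda_i(T^{\sigma_i}v_i)=0$ are satisfied by some block diagonal automorphism $T$ of $B$.
\item No block diagonal automorphism satisfies all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a countable system that is unsolvable but whose finite subsystems are solvable.
After introducing an unknown for each monomial, we may assume that every equation is either linear, $\sum_jc_jx_j=c$, or multiplicative, $x_ax_b=x_d$.

Let $B$ have one block $\Bbbk$, a block $\Bbbk^2$ for each unknown $x_j$, and a block $\Bbbk^3$ for each multiplicative equation $\mu$.
Write the blocks of $T$ as $t$, $T^j$, and $T^\mu$.
We impose the following conditions.
\begin{enumerate}
\item[(a)] In every block, the entries below the diagonal vanish and the diagonal entries equal $t$.
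\item[(b)] For each linear equation, $\sum_jc_jT^j_{12}=ct$.
\item[(c)] For each equation $\mu\colon x_ax_b=x_d$, we have $T^\mu_{12}=T^a_{12}$, $T^\mu_{23}=T^b_{12}$, and $T^\mu_{13}=T^d_{12}$.
\item[(d)] For each such $\mu$, we have $((T^\mu)^{-1})_{13}=0$.
\end{enumerate}
Each individual condition is a linear relation involving at most one entry from each block of $T$, or of $T^{-1}$.
It therefore has the form $\lambda(T^{\pm1}v)=0$, with $v$ and $\lambda$ supported on finitely many blocks.
For each block we add a vacuous condition with $v=0$ and with $F$ equal to that block.
Enumerating all conditions gives (1).

Put $x_j=T^j_{12}/t$.
Conditions (a) and (c) say that
\[T^j=t\begin{pmatrix}1&x_j\\0&1\end{pmatrix},\qquad T^\mu=t\begin{pmatrix}1&x_a&x_d\\0&1&x_b\\0&0&1\end{pmatrix}.\]
In that case $((T^\mu)^{-1})_{13}=t^{-1}(x_ax_b-x_d)$.
So (b) and (d) are exactly the equations of our system, which proves (3).
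For (2), solve the finitely many equations involved, set the remaining unknowns to zero, and use the displayed matrices with $t=1$.
\end{proof}

\begin{proposition}\label{prop:nonattain}
Suppose that $\Bbbk$ is not countably equationally compact and that $n\geq2$.
Then there are pointwise finite-dimensional, lower semicontinuous modules $V,W$ over $\bR^n$ that satisfy $d_I(V,W)=1$ and are not $1$-interleaved.
\end{proposition}

\begin{proof}
Take the data of Lemma~\ref{lem:encode}, and let $p_i=(10i,-10i,0,\dots,0)$.
We attach subspaces of $B$ to $V$ and $W$ at certain points.
If $\sigma_i=1$, we attach
\[\begin{array}{lll}
\text{to }V:&\Bbbk v_i\ \text{ at }p_i,&F_i\ \text{ at }p_i+2,\\[2pt]
\text{to }W:&\ker\lambda_i\ \text{ at }p_i+1,\qquad&F_i\ \text{ at }p_i+1+\frac1i .
\end{array}\]
If $\sigma_i=-1$, we do the same with $V$ and $W$ exchanged.
Let $V_s\subseteq B$ be the sum of the subspaces attached to $V$ at points $p\ll s$, with inclusions as structure maps, and define $W$ likewise.
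These modules are lower semicontinuous.
They are pointwise finite-dimensional, since only indices with $10i<s_1$ contribute at $s$.
Both have colimit $B$.

Passing to colimits, we see that an $\eps$-interleaving is the same as an automorphism $T$ of $B$ with $TV_s\subseteq W_{s+\eps}$ and $T^{-1}W_s\subseteq V_{s+\eps}$ for all $s$.
Equivalently, $T$ sends each subspace attached to $V$ at a point $p$ into the sum of those attached to $W$ at points $\leq p+\eps$, and symmetrically for $T^{-1}$.

Let $1\leq\eps\leq2$.
Since $p_j\leq p_i+4$ only for $j=i$, different indices do not interact.
For $\sigma_i=1$, the four attached subspaces give the requirements
\[Tv_i\in\begin{cases}\ker\lambda_i&\eps<1+\frac1i,\\ F_i&\text{otherwise,}\end{cases}\qquad TF_i\subseteq F_i,\qquad T^{-1}\ker\lambda_i\subseteq F_i,\qquad T^{-1}F_i\subseteq F_i.\]
For $\sigma_i=-1$ we get the same requirements with $T$ and $T^{-1}$ exchanged.
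So an $\eps$-interleaving is precisely a block diagonal automorphism that satisfies $\lambda_i(T^{\sigma_i}v_i)=0$ for all $i$ with $\frac1i>\eps-1$.
For $\eps>1$ these are finitely many conditions, and an interleaving exists.
For $\eps=1$ they are all of the conditions, and none exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attain}]
Proposition~\ref{prop:attain} gives (1)$\Rightarrow$(2), the implication (2)$\Rightarrow$(3) is clear, and Proposition~\ref{prop:nonattain} gives (3)$\Rightarrow$(1).

The examples are classical \cite{Lan52,Abi76}.
Finite fields satisfy (1) by Tychonoff's theorem.
Let $\Bbbk$ be uncountable and algebraically closed.
A countable system whose finite subsystems are solvable lies in a maximal ideal of a polynomial ring in countably many variables.
The residue field has countable dimension over $\Bbbk$.
It contains no transcendental element $x$, since the $1/(x-a)$ for $a\in\Bbbk$ would be linearly independent.
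So it equals $\Bbbk$, which provides a solution.
For a countably infinite field, the system $y_a(x-a)=1$ with $a\in\Bbbk$ violates (1).
For $\mathbb{R}$, the system $x-m=y_m^2$ with $m\in\mathbb{N}$ does.
\end{proof}

\section{Applications}

Throughout this section, $R$ is a finite product of complete Noetherian local rings.

\subsection{Sublevel Set Chain Complexes}

Let $\Omega$ be a finitely triangulable space and let $f\colon\Omega\to\mathbb{R}^n$ be continuous.
Write $C(f)_s$ for the singular chain complex of $\{x:f(x)\ll s\}$ with coefficients in $R$.

\begin{corollary}
The complex $C(f)$ lies in $\qtD$, and so has a unique decomposition into indecomposables.
If $g\colon\Omega\to\mathbb{R}^n$ is continuous and $\inf_h\|f-g\circ h\|_\infty=0$, where $h$ ranges over the homeomorphisms of $\Omega$, then $C(f)\cong C(g)$ in $\qtD$.
\end{corollary}

\begin{proof}
Lower semicontinuity holds because singular simplices have compact image.
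For q-tameness we use the usual subdivision argument, as in \cite[Section~5.1]{BGS26}.
Given $s\ll t$, triangulate $\Omega$ so finely that each coordinate of $f$ varies by less than $\min_i(t_i-s_i)$ on each simplex.
The closed simplices meeting $\{f\ll s\}$ form a finite complex contained in $\{f\ll t\}$, and the map on homology factors through it.
Finally, $d_I(C(f),C(g))\leq\|f-g\circ h\|_\infty$ for every $h$, so Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Summands under Limits}

The one-sided part of (P2) shows that being a direct summand is a closed relation.

\begin{corollary}
Let $X_m\to X$ and $Y_m\to Y$ be convergent sequences in $\qtD$.
If $X_m$ is a direct summand of $Y_m$ for all $m$, then $X$ is a direct summand of $Y$.
\end{corollary}

\begin{proof}
Given $\eps>0$, choose $m$ such that both pairs are $\frac\eps2$-interleaved.
The interleavings and the splitting give morphisms
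\[X\to X_m[\tfrac\eps2]\to Y_m[\tfrac\eps2]\to Y[\eps]\to Y_m[\tfrac{3\eps}2]\to X_m[\tfrac{3\eps}2]\to X[2\eps]\]
whose composite is $\eta_{2\eps}$.
Now apply (P2).
\end{proof}

\subsection{Sheaves on Locally Compact Spaces}

Allowing general continuous posets yields a version of Theorem~\ref{thm:main} for sheaves, with no constructibility hypothesis.
Let $\Omega$ be a locally compact Hausdorff space and let $\bP$ be a continuous poset with a flow.
Let $\mathcal{C}$ be the stable $\infty$-category of functors from $\bP$ to the derived $\infty$-category of $R$ that have lower semicontinuous cohomology.
Its homotopy category is $\D$.
Call a $\mathcal{C}$-valued sheaf $\mathcal{F}$ on $\Omega$ \emph{q-tame} if
\[H^j\Gamma_c(U;\mathcal{F})_s\to H^j\Gamma_c(U';\mathcal{F})_t\]
has finitely generated image whenever $s\ll t$ and $U,U'$ are open sets with $\overline U$ compact and contained in $U'$.
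The flow on $\bP$ defines interleavings of such sheaves.
When $\bP$ is a point, these are ordinary complexes of sheaves of $R$-modules satisfying a finiteness condition.

\begin{corollary}
The homotopy category of q-tame $\mathcal{C}$-valued sheaves on $\Omega$ satisfies \textup{(P1)--(P3)}.
\end{corollary}

\begin{proof}
The poset $\mathbf{O}$ of open subsets of $\Omega$ is continuous, with $U\ll U'$ exactly when $\overline U$ is compact and contained in $U'$ \cite{GHK03}.
So $\mathbf{O}\times\bP$ is continuous, with the componentwise relation $\ll$ and the flow of the second factor.

Verdier duality \cite[Theorem~5.5.5.1]{Lur17} states that $\mathcal{F}\mapsto\Gamma_c(-;\mathcal{F})$ is an equivalence from sheaves to cosheaves on $\Omega$, for values in any stable $\infty$-category with small limits and colimits.
A cosheaf sends $U'$ to the colimit of its values on the covering sieve $\{U:U\ll U'\}$.
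Hence a $\mathcal{C}$-valued cosheaf, viewed as a diagram over $\mathbf{O}\times\bP$, has lower semicontinuous cohomology.
Diagrams in the derived $\infty$-category are modelled by complexes of persistence modules \cite[Proposition~1.3.4.25]{Lur17}.
We thus obtain a fully faithful functor, compatible with shifts, from q-tame sheaves to the category $\qtD$ of $\mathbf{O}\times\bP$.
Cosheaves are closed under summands, direct sums, and homotopy colimits.
So the decompositions of Proposition~\ref{prop:P1} and the limits of Proposition~\ref{prop:P3} stay in its essential image, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{GHK+03}

\bibitem[Abi76]{Abi76} A.~Abian, \emph{Solvability of infinite systems of linear equations}, Arch. Math. (Brno) 12 (1976), 43--44.

\bibitem[AI24]{AI24} T.~Asano and Y.~Ike, \emph{Completeness of derived interleaving distances and sheaf quantization of non-smooth objects}, Math. Ann. (2024), arXiv:2201.02598.

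\bibitem[BBK20]{BBK20} H.~B. Bjerkevik, M.~B. Botnan, and M.~Kerber, \emph{Computing the interleaving distance is NP-hard}, Found. Comput. Math. 20 (2020).

\bibitem[BC20]{BC20} M.~B. Botnan and W.~Crawley-Boevey, \emph{Decomposition of persistence modules}, Proc. Amer. Math. Soc. 148 (2020).

\bibitem[BGS26]{BGS26} U.~Bauer, C.~Gusel, and L.~Scoccola, \emph{A metrically complete and Krull--Schmidt space of multiparameter persistence modules}, arXiv:2603.12049, March 2026.

\bibitem[BH93]{BH93} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay Rings}, Cambridge University Press, 1993.

\bibitem[BN93]{BN93} M.~B\"okstedt and A.~Neeman, \emph{Homotopy limits in triangulated categories}, Compositio Math. 86 (1993).

\bibitem[BP21]{BP21} N.~Berkouk and F.~Petit, \emph{Ephemeral persistence modules and distance comparison}, Algebr. Geom. Topol. 21 (2021).

\bibitem[BV18]{BV18} P.~Bubenik and T.~Vergili, \emph{Topological spaces of persistence modules and their properties}, J. Appl. Comput. Topol. 2 (2018).

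\bibitem[CCS16]{CCS16} F.~Chazal, W.~Crawley-Boevey, and V.~de Silva, \emph{The observable structure of persistence modules}, Homology Homotopy Appl. 18 (2016).

\bibitem[Cru19]{Cru19} J.~Cruz, \emph{Metric limits in categories with a flow}, arXiv:1901.04828.

\bibitem[Gab62]{Gab62} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962).

\bibitem[GHK+03]{GHK03} G.~Gierz et al., \emph{Continuous Lattices and Domains}, Cambridge University Press, 2003.

\bibitem[GV24]{GV24} S.~Guillermou and C.~Viterbo, \emph{The singular support of sheaves is $\gamma$-coisotropic}, Geom. Funct. Anal. 34 (2024).

\bibitem[HH24]{HH24} M.~Harsu and E.~Hyry, \emph{Ephemeral modules and Scott sheaves on a continuous poset}, arXiv:2411.16235.

\bibitem[Kea26]{Kea26} N.~Upegui Keagy, \emph{Projective constant decompositions of persistence modules over Noetherian rings}, arXiv:2602.13560.

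\bibitem[Kra99]{Kra99} H.~Krause, \emph{Decomposing thick subcategories of the stable module category}, Math. Ann. 313 (1999).

\bibitem[Lan52]{Lan52} S.~Lang, \emph{Hilbert's Nullstellensatz in infinite-dimensional space}, Proc. Amer. Math. Soc. 3 (1952).

\bibitem[Les15]{Les15} M.~Lesnick, \emph{The theory of the interleaving distance on multidimensional persistence modules}, Found. Comput. Math. 15 (2015).

\bibitem[LH23]{LH23} J.~Luo and G.~Henselman-Petrusek, \emph{Interval decomposition of persistence modules over a principal ideal domain}, arXiv:2310.07971.

\bibitem[Lur17]{Lur17} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[PSW21]{PSW21} F.~Petit, P.~Schapira, and L.~Waas, \emph{A property of the interleaving distance for sheaves}, arXiv:2108.13018.

\bibitem[Sch22]{Sch22} M.~Schmahl, \emph{Structure of semi-continuous q-tame persistence modules}, Homology Homotopy Appl. 24 (2022).

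\bibitem[Sco20]{Sco20} L.~Scoccola, \emph{Locally persistent categories and metric properties of interleaving distances}, PhD thesis, University of Western Ontario, 2020.

\bibitem[Zel53]{Zel53} D.~Zelinsky, \emph{Linearly compact modules and rings}, Amer. J. Math. 75 (1953).

\end{thebibliography}

\end{document}
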